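\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\PP}{\mathbb{P}}
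\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\Rs}{\mathcal{R}^{SDPC}(\bS)}

\begin{document}

\title{The Secrecy Capacity Region of the Gaussian MIMO Broadcast Channel:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with several antennas sends confidential messages to $m$
receivers over a Gaussian MIMO broadcast channel while an external
eavesdropper listens. Secret Dirty Paper Coding (SDPC) is known to attain the
secrecy capacity region. We give a short proof of this theorem for any number
of receivers, arbitrary gain matrices and any input covariance constraint.
First, we apply Shannon's entropy power inequality conditionally on the
eavesdropper's signal. This bounds a weighted sum of the rates by an explicit
function of $m$ auxiliary noise covariances. Then we minimize that function.
The first-order conditions at the minimizer supply SDPC covariances that meet
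the bound. The proof uses no single-letter characterization, no Fisher
information and no Costa-type inequality, and it does not pass through the
degraded and aligned special cases. A complete achievability proof is included.
\end{abstract}

\section{Introduction}

Multiple antennas can protect a wireless transmission against eavesdropping.
The information-theoretic study of such protection began with the wire-tap
channel of Wyner \cite{wyner} and its non-degraded version due to Csisz\'ar
and K\"orner \cite{ck}. For a Gaussian Multiple-Input Multiple-Output (MIMO)
channel with one legitimate receiver, the secrecy capacity was found by Khisti
and Wornell \cite{kw}, Oggier and Hassibi \cite{oh}, and Liu and Shamai
\cite{ls}. For several receivers and no eavesdropper, Weingarten, Steinberg
and Shamai \cite{wss} proved that dirty paper coding is optimal. Their method,
channel enhancement, starts from the best Gaussian scheme and builds a better,
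degraded channel out of its Lagrange multipliers.

With several receivers and an external eavesdropper, the capacity region is
the Secret Dirty Paper Coding (SDPC) region. This theorem is due to
Bagherikaram, Motahari and Khandani \cite{bmk} and, independently, to Ekrem
and Ulukus \cite{eu}. The argument in \cite{bmk} is given for two receivers
with identity gain matrices (Theorem~6 there), and the general case is stated
as Corollary~1. It combines the single-letter region of the degraded channel,
two uses of enhancement, and Costa's entropy power inequality with a matrix
parameter. The proof in \cite{eu} covers the general case in three stages. It
evaluates the single-letter degraded region by means of Fisher information
matrices, reaches aligned channels by enhancement, and reaches arbitrary gain
matrices by a limiting argument.

Liu, Liu, Poor and Shamai \cite{llps} treated the degraded two-receiver case
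through a matrix form of Costa's inequality. Courtade, Han and Wu \cite{chw}
showed that this form can fail without a commutation hypothesis, which does
hold in the application in \cite{llps}. Xu and Chen \cite{xc} later derived
the extremal inequality of \cite{llps} without enhancement, by Fisher
information estimates along a path. For two receivers and no eavesdropper,
there is also the doubling method of Geng and Nair \cite{gn}.

In this paper the general converse is proved in two steps.
\begin{enumerate}
\item Receiver $k$ is given the eavesdropper's signal together with a noisy
copy of the input. The copies are successively degraded, and their noises are
independent of the eavesdropper's noise. The eavesdropper's signal then occurs
only as a conditioning variable, and Shannon's Entropy Power Inequality (EPI)
gives an outer bound in closed form. This avoids the obstacle described in
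\cite[Sec.~4.1]{eu}, which arises when the EPI is applied with the
eavesdropper's signal as the noisier output.
\item We minimize the outer bound instead of maximizing the Gaussian rates.
The auxiliary channel is then enhanced and degraded by definition, so neither
property has to be derived. The SDPC covariances are explicit functions of the
minimizer, and one matrix identity gives their rates.
\end{enumerate}

Several ingredients are borrowed. Applying the EPI along a degraded chain is
the idea of Bergmans \cite{bergmans}. Giving the eavesdropper's signal to a
legitimate receiver is the genie of \cite{kw,oh}, and the degraded region is
written with this conditioning in \cite{eu}. For the channel without secrecy,
optimized degraded outer bounds appear in \cite{vksjg,tv}, Mohseni and Cioffi
\cite{mc} gave a converse based on convex duality, and Yu and Cioffi \cite{yc}
obtained a sum-rate optimal precoder from the least favorable noise. Our
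achievability proof applies the binning method of Yassaee, Aref and Gohari
\cite{yag} to Costa's auxiliary variables \cite{costa}, and we claim no
novelty for it. The contribution is the converse, namely
Theorems~\ref{t:outer} and~\ref{t:match}. Apart from textbook facts about
entropy \cite{ct} and matrices, the classical EPI is the only result used
without proof.

Section~II describes the model. Section~III derives the outer bound.
Section~IV proves that the SDPC region is achievable and meets this bound, and
Section~V concludes.

\section{Preliminaries}

In the Secure Gaussian MIMO Broadcast Channel (SGMBC), an input
$\bx\in\mathbb{R}^t$ produces the outputs
\begin{equation}
\by_k=\bH_k\bx+\bn_k\quad(k=1,\dots,m),\qquad \bz=\bH_e\bx+\bn_e
\end{equation}
at the legitimate receivers and at the eavesdropper. Here
\begin{itemize}
\item $\bH_1,\dots,\bH_m,\bH_e$ are arbitrary real matrices with $t$ columns,
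known to all parties;
\item $\bn_1,\dots,\bn_m,\bn_e$ are zero-mean Gaussian vectors with
covariances $\bN_1,\dots,\bN_m,\bN_e\succ0$, drawn afresh at each channel use
and independent of the messages and the input.
\end{itemize}
We write $\preceq$ and $\prec$ for the semi-definite and definite orders on
symmetric matrices, and $|\cdot|$ for the determinant. Logarithms are natural.
Over a block of $n$ channel uses, the signals form the columns of matrices
$X$, $Y_k$ and $Z$.

The messages $W=(W_1,\dots,W_m)$ are independent, and $W_k$ is uniform on
$\lceil e^{nR_k}\rceil$ values. A code consists of a stochastic encoder
$W\mapsto X$ and, for each $k$, a decoder that estimates $W_k$ from $Y_k$. For
a given $\bS\succeq0$, the encoder must satisfy
\begin{equation}\label{e:cov}
E[XX^\top]\preceq n\bS .
\end{equation}
The codes constructed below satisfy $XX^\top\preceq n\bS$ for every codeword,
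so the result also holds under that stricter constraint.

\begin{defi}
A vector $R=(R_1,\dots,R_m)$ of non-negative rates is achievable if there is a
sequence of codes whose error probability tends to zero and for which
$I(W;Z)=o(n)$. The secrecy capacity region $\mathcal{C}(\bS)$ is the closure
of the set of achievable vectors.
\end{defi}

No subset of the messages leaks more than $W$ does, so this condition is
equivalent to the individual and joint equivocation conditions of \cite{bmk}.
By time sharing, $\mathcal{C}(\bS)$ is convex.

\begin{defi}
A covariance chain is a sequence
$0=\bK_0\preceq\bK_1\preceq\dots\preceq\bK_m\preceq\bS$. Its rates are
\begin{equation}\label{e:rates}
r_k=\frac12\log\frac{|\bH_k\bK_k\bH_k^\top+\bN_k|}{|\bH_k\bK_{k-1}\bH_k^\top+\bN_k|}
-\frac12\log\frac{|\bH_e\bK_k\bH_e^\top+\bN_e|}{|\bH_e\bK_{k-1}\bH_e^\top+\bN_e|}.
\end{equation}
The region $\Rs$ is the closed convex hull of the vectors
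$(r_1^+,\dots,r_m^+)$, where $r^+=\max(r,0)$, taken over all covariance chains
and all $m!$ orderings of the receivers.
\end{defi}

\begin{rem}
This is the region of \cite{bmk}, whose matrices $\mathbf{B}_k$ are the
increments $\bK_k-\bK_{k-1}$. The formulas there carry an additional factor
$\frac12$ on the eavesdropper's term. That factor is a misprint, since it
would give a positive rate to a receiver identical to the eavesdropper.
\end{rem}

We may assume $\bS\succ0$. Indeed, both regions are $\{0\}$ if $\bS=0$.
Otherwise write $\bS=\bE\bE^\top$ with $\bE$ of full column rank. An input
satisfying \eqref{e:cov} has the form $X=\bE X'$ almost surely, and a
covariance chain has the form $\bK_k=\bE\bK_k'\bE^\top$. Hence replacing
$(\bS,\bH_k,\bH_e)$ by $(\bI,\bH_k\bE,\bH_e\bE)$ changes neither region. We
set
\begin{equation}
\bGam_k=\bH_k^\top\bN_k^{-1}\bH_k,\qquad
\bGam_e=\bH_e^\top\bN_e^{-1}\bH_e,\qquad
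\bDel_k=\bGam_k-\bGam_e,\qquad
\bSig=(\bS^{-1}+\bGam_e)^{-1}.
\end{equation}
The symmetric matrices $\bDel_k$ may be singular or indefinite.

Finally, we recall the EPI of Shannon and Stam \cite{dct}. If $T$ and $G$ are
independent random vectors in $\mathbb{R}^d$ with densities, finite second
moments and finite entropies, then
$e^{2h(T+G)/d}\ge e^{2h(T)/d}+e^{2h(G)/d}$. For $a,b>0$, dividing by $a+b$ and
using the concavity of the logarithm gives Lieb's linear form of the
inequality (see \cite{dct}). Averaged over a conditioning variable $U$, it
reads
\begin{equation}\label{e:epi}
(a+b)\,h\Big(\frac{T+G}{\sqrt{a+b}}\,\Big|\,U\Big)\ \ge\
a\,h\Big(\frac{T}{\sqrt a}\,\Big|\,U\Big)+b\,h\Big(\frac{G}{\sqrt b}\Big),
\qquad G\text{ independent of }(T,U).
\end{equation}
We use it only when $G$ is a non-degenerate Gaussian and $T$ is a
square-integrable vector plus non-degenerate Gaussian noise independent of
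that vector and of $U$. The regularity conditions then hold.

\section{An Outer Bound for the SGMBC}

Fix weights $0=\mu_0<\mu_1<\dots<\mu_m$ and let $\delta_k=\mu_k-\mu_{k-1}$.
The bound depends on a choice of auxiliary noise covariances.

\begin{defi}
A tuple $\bA=(\bA_1,\dots,\bA_m)$ of symmetric $t\times t$ matrices is
admissible if
\begin{equation}\label{e:adm}
0=\bA_0\prec\bA_1\prec\dots\prec\bA_m
\qquad\text{and}\qquad \bA_k^{-1}\succeq\bDel_k\quad(k=1,\dots,m).
\end{equation}
\end{defi}

For example, $\bA_k=k\theta\bI$ is admissible for small $\theta>0$.

\begin{thm}\label{t:outer}
If $R$ is achievable and $\bA$ is admissible, then
\begin{equation}\label{e:outer}
2\sum_{k=1}^m\mu_kR_k\ \le\ \Phi(\bA):=
\mu_m\log\left|\frac{\bSig+\bA_m}{\mu_m}\right|
-\sum_{k=1}^m\delta_k\log\left|\frac{\bA_k-\bA_{k-1}}{\delta_k}\right| .
\end{equation}
\end{thm}

\begin{IEEEproof}
Take a sequence of codes that achieves $R$. Let $G_1,\dots,G_m$ be $t\times n$
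matrices, independent of each other and of $(W,X,Z)$, where $G_k$ has i.i.d.\
$\mathcal{N}(0,\bA_k-\bA_{k-1})$ columns. Define
\[
T_k=X+G_1+\dots+G_k,\qquad U_k=(Z,W_{k+1},\dots,W_m).
\]

1) \textit{The pair $(T_k,Z)$ can simulate $Y_k$}: Let
$\bC=(\bA_k^{-1}+\bGam_e)^{-1}$. The matrix
$\bC(\bA_k^{-1}T_k+\bH_e^\top\bN_e^{-1}Z)$ equals $X$ plus noise that is
independent of $(W,X)$ and has i.i.d.\ $\mathcal{N}(0,\bC)$ columns. By
\eqref{e:adm}, $\bGam_k\preceq\bC^{-1}$. This says that
$\bN_k^{-1/2}\bH_k\bC^{1/2}$ has operator norm at most one, so
$\bH_k\bC\bH_k^\top\preceq\bN_k$. Multiplying by $\bH_k$ and adding
independent Gaussian noise therefore produces a signal that has the same joint
law with $W$ as $Y_k$. Fano's inequality gives $H(W_k|T_k,Z)=o(n)$.

2) \textit{Telescoping}: Since the messages are independent and secret,
$H(W_k|U_k)\ge H(W_k)-I(W;Z)\ge nR_k-o(n)$. Put $\eta_0=0$ and
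$\eta_k=\mu_k\,h(T_k/\sqrt{\mu_k}\,|\,U_k)$ for $k\ge1$. Then
\begin{align}
n\mu_kR_k-o(n)
&\stackrel{(a)}{\le}\mu_k\,I(W_k;T_k|U_k)\nonumber\\
&=\eta_k-\mu_k\,h(T_k/\sqrt{\mu_k}\,|\,U_{k-1})\nonumber\\
&\stackrel{(b)}{\le}\eta_k-\eta_{k-1}-\delta_k\,h(G_k/\sqrt{\delta_k}).
\label{e:tele}
\end{align}
Step $(a)$ combines the bound on $H(W_k|U_k)$ with part 1. For $k\ge2$, step
$(b)$ is \eqref{e:epi} for $T_k=T_{k-1}+G_k$ with $a=\mu_{k-1}$ and
$b=\delta_k$. For $k=1$, it is $h(T_1|U_0)\ge h(T_1|U_0,X)=h(G_1)$. Summing
\eqref{e:tele} over $k$ gives
\begin{equation}\label{e:sum}
n\sum_{k=1}^m\mu_kR_k\le\mu_m\,h(T_m/\sqrt{\mu_m}\,|\,Z)
-\frac n2\sum_{k=1}^m\delta_k\log\left|2\pi e\,\frac{\bA_k-\bA_{k-1}}{\delta_k}\right|+o(n).
\end{equation}

3) \textit{The remaining entropy}: At each channel use,
\[
\bx-\bSig\bH_e^\top\bN_e^{-1}\bz=\bSig\,(\bS^{-1}\bx-\bH_e^\top\bN_e^{-1}\bn_e).
\]
By \eqref{e:cov}, the second moment matrix of this vector, averaged over the
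block, is at most $\bSig(\bS^{-1}+\bGam_e)\bSig=\bSig$. The Gaussian maximum
entropy bound and the concavity of $\log|\cdot|$ now give
\[
h(T_m|Z)\le h(T_m-\bSig\bH_e^\top\bN_e^{-1}Z)\le\frac n2\log|2\pi e(\bSig+\bA_m)|.
\]
Insert this in \eqref{e:sum}, divide by $n/2$ and let $n\to\infty$. The
factors $2\pi e$ cancel because $\sum_k\delta_k=\mu_m$.
\end{IEEEproof}

\section{The Capacity Region of the SGMBC}

We first show that $\Rs$ is achievable, and then that it meets the bound
\eqref{e:outer}.

\subsection{Achievability Proof}

We need the two standard properties of random binning, namely Slepian--Wolf
decoding and near-uniformity of the bin index (see \cite{yag}). Their proof is
given in the Appendix. Below, $\|\cdot\|$ is the total variation distance,
$\approx$ means that this distance tends to zero, and $\unif$ is the uniform
law on the relevant finite set.

\begin{lem}\label{l:bin}
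Let $(q^n,\omega^n)$ consist of $n$ independent copies of $(q,\omega)$, where
$q$ takes finitely many values and $\omega$ is a random vector. Assign each
possible value of $q^n$, independently and uniformly, to one of $\ell_n$ bins,
where $\frac1n\log\ell_n\to\rho$. Let $B$ be the bin of $q^n$. On average over
the assignment, the following hold.
\begin{enumerate}
\item If $\rho>H(q|\omega)$, then $q^n$ can be recovered from $(B,\omega^n)$
with error probability tending to zero.
\item If $\rho<H(q|\omega)$, then
$\|\PP_{B\omega^n}-\unif\times\PP_{\omega^n}\|\to0$.
\end{enumerate}
\end{lem}

\begin{thm}\label{t:ach}
$\Rs\subseteq\mathcal{C}(\bS)$.
\end{thm}

\begin{IEEEproof}
The region $\mathcal{C}(\bS)$ is closed and convex, and \eqref{e:rates} is
continuous in the chain. It therefore suffices to fix an ordering and a chain
with $\bK_m\prec\bS$, and to achieve any $R$ with $0\le R_k<r_k$ when $r_k>0$
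and $R_k=0$ otherwise.

1) \textit{Dirty paper variables}: Let $\bx=\bb_1+\dots+\bb_m$ with
independent $\bb_k\sim\mathcal{N}(0,\bK_k-\bK_{k-1})$. Put
$\bs_k=(\bb_{k+1},\dots,\bb_m)$ and $\by_k'=\by_k-\bH_k\sum_{j>k}\bb_j$. Write
$E[\bb_k|\by_k']=\bL_k\by_k'$, and set
\[
\bv_k=\bb_k+\bL_k\bH_k\sum_{j>k}\bb_j .
\]
The Gaussian vector $\bv_k-\bL_k\by_k=\bb_k-\bL_k\by_k'$ is independent of
$(\by_k',\bs_k)$, and hence of $(\by_k,\bs_k)$. Thus
$I(\bv_k;\by_k,\bs_k)=I(\bv_k;\by_k)\le I(\bx;\by_k)<\infty$, and the chain
rule gives
\[
I(\bv_k;\by_k)-I(\bv_k;\bz,\bs_k)=I(\bb_k;\by_k|\bs_k)-I(\bb_k;\bz|\bs_k)=r_k .
\]
Replacing $\bv_k$ by a sufficiently fine finite quantization $q_k$ changes the
first term on the left arbitrarily little and does not increase the second.
So, whenever $r_k>0$, we can choose $q_k$ and $\rho_k$ with
\[
H(q_k|\by_k)<\rho_k,\qquad R_k+\rho_k<H(q_k|\bz,\bs_k).
\]

2) \textit{Binning}: Take $n$ independent copies of all these variables, and
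call their law $\PP$. If $r_k>0$, bin $q_k^n$ at random into a pair of indices
$(W_k,F_k)$ with $\lceil e^{nR_k}\rceil$ and $\lceil e^{n\rho_k}\rceil$
values. If $r_k\le0$, let $W_k$ and $F_k$ be constants. Apply part~1 of
Lemma~\ref{l:bin} to $F_k$ and part~2 to $(W_k,F_k)$. We can then fix the
assignments so that $W_k$ is recoverable from $(F_k,Y_k)$ with vanishing error
probability, and
\[
\PP_{W_kF_kZ\bs_k^n}\approx\unif\times\PP_{Z\bs_k^n}.
\]
The indices $(W_j,F_j)$ with $j>k$ are functions of $\bs_k^n$. Using the last
display for $k=1,\dots,m$ in turn, we obtain from the triangle inequality
\begin{equation}\label{e:indep}
\PP_{WFZ}\approx\unif\times\PP_Z,\qquad\text{where }F=(F_1,\dots,F_m).
\end{equation}

3) \textit{Encoding and decoding}: Define a second law $\QQ$ as follows. Draw
$(W,F)$ uniformly, draw $X$ from $\PP_{X|WF}$, and send it through the
channel. If that conditional law is undefined, or if
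$XX^\top\not\preceq n\bS$, send $0$ instead. By \eqref{e:indep},
$\PP_{WF}\approx\unif$. By the law of large numbers,
$\PP(XX^\top\preceq n\bS)\to1$. Hence $\QQ\approx\PP$ as laws of
$(W,F,X,Y_1,\dots,Y_m,Z)$, and with the decoders of part~2,
\[
\QQ(\text{error})+\|\QQ_{WFZ}-\unif\times\PP_Z\|\to0 .
\]
The left side is the average, over all values $f$ of $F$, of
$\QQ(\text{error}|f)+\tau_f$, where
$\tau_f=\|\QQ_{WZ|f}-\unif\times\PP_Z\|$. Fix an $f$ for which this sum is at
most its average, and make it part of the code. The resulting code has uniform
messages and vanishing error probability, and $\tau_f\to0$.

4) \textit{Equivocation}: The triangle inequality gives
$\|\QQ_{WZ|f}-\unif\times\QQ_{Z|f}\|\le2\tau_f$. By maximal coupling for each
value of $Z$, there is a uniform $W'$, independent of $Z$, that differs from
$W$ with probability at most $2\tau_f$. Fano's inequality yields
\[
I(W;Z)\le I(W;Z|W')\le H(W|W')\le\log2+2\tau_fH(W)=o(n).
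\]
\end{IEEEproof}

\subsection{Converse Proof}

In Theorem~\ref{t:outer}, the covariance $\bS$ enters through $\bSig$, the
covariance that a Gaussian input would retain given the eavesdropper's signal.
The following change of variables leads from such conditional covariances back
to input covariances.

\begin{lem}\label{l:kappa}
On the set $0\preceq\bM\preceq\bSig$, the formula
$\kappa(\bM)=\bM(\bI-\bGam_e\bM)^{-1}$ defines an order-preserving map into
the symmetric matrices, with $\kappa(0)=0$ and $\kappa(\bSig)=\bS$. Moreover,
\begin{equation}\label{e:kappa}
|\bI+\bDel_k\bM|=\frac{|\bI+\bGam_k\kappa(\bM)|}{|\bI+\bGam_e\kappa(\bM)|}>0 .
\end{equation}
\end{lem}

\begin{IEEEproof}
Since $\bGam_e\prec\bSig^{-1}$, we have
$\bGam_e^{1/2}\bM\bGam_e^{1/2}\preceq\bGam_e^{1/2}\bSig\bGam_e^{1/2}\prec\bI$.
So $\bI-\bGam_e\bM$ is invertible and $\kappa$ is continuous. For $\bM\succ0$
we have $\kappa(\bM)=(\bM^{-1}-\bGam_e)^{-1}$, where
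$\bM^{-1}-\bGam_e\succeq\bS^{-1}$. This expression is symmetric,
order-preserving, and equal to $\bS$ at $\bSig$. For singular matrices,
replace $\bM$ by $(1-\theta)\bM+\theta\bSig$ and let $\theta\downarrow0$.
Finally, take determinants in
$(\bI+\bGam\kappa(\bM))(\bI-\bGam_e\bM)=\bI+(\bGam-\bGam_e)\bM$ for
$\bGam=\bGam_k$ and for $\bGam=\bGam_e$. This gives \eqref{e:kappa}, where the
ratio is positive because $\kappa(\bM)\succeq0$.
\end{IEEEproof}

We can now obtain a covariance chain from the outer bound itself.

\begin{thm}\label{t:match}
Let $0<\mu_1<\dots<\mu_m$ and $\epsilon>0$. There are an admissible $\bA$ and
a covariance chain whose rates satisfy
\[
\Phi(\bA)\le2\sum_{k=1}^m\mu_kr_k+t\epsilon .
\]
\end{thm}

\begin{IEEEproof}
1) \textit{The minimizer}: Up to an additive constant,
$\Phi(\bA)+\epsilon\log|\bSig+\bA_m|$ equals
\[
\Psi(\bA)=\epsilon\log\frac{|\bSig+\bA_m|}{|\bSig|}
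+\sum_{k=1}^m\delta_k\log\frac{|\bSig+\bA_m|}{|\bA_k-\bA_{k-1}|}.
\]
Every term is non-negative on the admissible set. On a sublevel set of $\Psi$,
the first term bounds $\bA_m$, and hence every $\bA_k$. The other terms keep
each $|\bA_k-\bA_{k-1}|$ away from zero. The sublevel sets are therefore
compact, and $\Psi$ has an admissible minimizer $\bA$. Define the positive
definite matrices
\begin{equation}\label{e:P}
\bP_{k-1}=\frac{\bA_k-\bA_{k-1}}{\delta_k}\quad(k=1,\dots,m),\qquad
\bP_m=\frac{\bSig+\bA_m}{\mu_m+\epsilon}.
\end{equation}

2) \textit{First-order conditions}: For $1\le k\le m$, the gradient of $\Psi$
with respect to $\bA_k$ is $\bP_k^{-1}-\bP_{k-1}^{-1}$. The gradient with
respect to $\bJ=\bA_k^{-1}$ is therefore
\[
\bO=\bA_k(\bP_{k-1}^{-1}-\bP_k^{-1})\bA_k .
\]
The strict inequalities in \eqref{e:adm} survive small perturbations, so
locally the only constraint on $\bJ$ is $\bJ\succeq\bDel_k$. We may move $\bJ$
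in any positive semi-definite direction, which shows that $\bO\succeq0$. We
may also move it in both directions $\pm(\bJ-\bDel_k)$, which shows that
$\operatorname{tr}((\bJ-\bDel_k)\bO)=0$. Both factors are positive
semi-definite, so $(\bJ-\bDel_k)\bO=0$. These two conclusions read
\begin{equation}\label{e:foc}
\bP_{k-1}\preceq\bP_k,\qquad
(\bI-\bDel_k\bA_k)\bP_{k-1}^{-1}=(\bI-\bDel_k\bA_k)\bP_k^{-1}.
\end{equation}

3) \textit{The covariance chain}: Define $\bM_k=\mu_k\bP_k-\bA_k$ for
$k=0,\dots,m$. By \eqref{e:P},
\begin{equation}\label{e:M}
\bM_0=0,\qquad \bM_{k-1}=\mu_k\bP_{k-1}-\bA_k,\qquad \bM_m=\bSig-\epsilon\bP_m .
\end{equation}
In particular $\bM_k-\bM_{k-1}=\mu_k(\bP_k-\bP_{k-1})\succeq0$, so
$0=\bM_0\preceq\dots\preceq\bM_m\preceq\bSig$. By Lemma~\ref{l:kappa}, the
matrices $\bK_k=\kappa(\bM_k)$ form a covariance chain.

4) \textit{Its rates}: Add $\mu_k\bDel_k$ to both sides of the equation in
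\eqref{e:foc}. By the definition of $\bM_k$ and \eqref{e:M}, the result is
\begin{equation}\label{e:key}
(\bI+\bDel_k\bM_{k-1})\bP_{k-1}^{-1}=(\bI+\bDel_k\bM_k)\bP_k^{-1}.
\end{equation}
Consequently,
\[
2r_k\stackrel{(a)}{=}\log\frac{|\bI+\bDel_k\bM_k|}{|\bI+\bDel_k\bM_{k-1}|}
\stackrel{(b)}{=}\log\frac{|\bP_k|}{|\bP_{k-1}|}.
\]
Step $(a)$ uses \eqref{e:rates}, \eqref{e:kappa} and the identity
$|\bH\bK\bH^\top+\bN|=|\bN|\,|\bI+\bH^\top\bN^{-1}\bH\bK|$. Step $(b)$ takes
determinants in \eqref{e:key}. Summation by parts now gives
\[
2\sum_{k=1}^m\mu_kr_k=\mu_m\log|\bP_m|-\sum_{k=1}^m\delta_k\log|\bP_{k-1}|
=\Phi(\bA)-t\mu_m\log\Big(1+\frac{\epsilon}{\mu_m}\Big)\ge\Phi(\bA)-t\epsilon .
\]
\end{IEEEproof}

A separating hyperplane completes the proof of the main result.

\begin{thm}\label{t:main}
For every SGMBC, with any number of receivers and any gain matrices, and for
every $\bS\succeq0$,
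\[
\mathcal{C}(\bS)=\Rs .
\]
\end{thm}

\begin{IEEEproof}
One inclusion is Theorem~\ref{t:ach}. For the other, suppose that an
achievable $R$ lies outside the compact convex set $\Rs$. Then some
$\mu\in\mathbb{R}^m$ satisfies
\begin{equation}\label{e:sep}
\sum_{k=1}^m\mu_kR_k>\max_{R'\in\Rs}\ \sum_{k=1}^m\mu_kR_k' .
\end{equation}
After a small perturbation, the $\mu_k$ are distinct. At least one of them is
positive, because $0\in\Rs$. Order the receivers so that the positive weights
are $\mu_1<\dots<\mu_l$.

If the remaining messages are regarded as randomness of the encoder, then
$(R_1,\dots,R_l)$ is achievable for the first $l$ receivers. Apply
Theorems~\ref{t:outer} and~\ref{t:match} to these receivers. Extend the
resulting chain by $\bK_k=\bK_l$ for $k>l$, so that $r_k=0$ for $k>l$. Then
\[
\sum_{k=1}^m\mu_kR_k\le\sum_{k=1}^l\mu_kR_k
\le\sum_{k=1}^l\mu_kr_k+\frac{t\epsilon}2
\le\sum_{k=1}^m\mu_kr_k^++\frac{t\epsilon}2 .
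\]
For small $\epsilon$, this contradicts \eqref{e:sep}.
\end{IEEEproof}

\begin{rem}
Theorem~\ref{t:main} is Corollary~1 of \cite{bmk}, and the case $m=2$ with
identity gain matrices is Theorem~6 of \cite{bmk}. The choice $\bH_e=0$ gives
the capacity theorem of \cite{wss} under a covariance constraint, which was
not used above. The generalized eigenvalue formulas of \cite[Sec.~V]{bmk} are
separate statements and are not treated here.
\end{rem}

\section{Conclusion}

We proved that SDPC attains the secrecy capacity region of the general
Gaussian MIMO broadcast channel with an external eavesdropper. Conditioning on
the eavesdropper's signal reduced the information-theoretic part of the
converse to a telescoping use of the classical EPI. Minimizing the resulting
bound produced the SDPC covariances through the identity \eqref{e:key}. For
$\bS\succ0$ and $0<\mu_1<\dots<\mu_m$, Theorems~\ref{t:outer}--\ref{t:match}
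also show that the largest weighted secrecy sum rate equals
$\frac12\inf\Phi(\bA)$, where the infimum is over admissible $\bA$.

\appendix[Proof of Lemma~\ref{l:bin}]

Choose $\theta$ strictly between $\rho$ and $H(q|\omega)$. Write
$p(u)=\PP(q^n=u\,|\,\omega^n)$ and consider the list
$\mathcal{L}=\{u:p(u)\ge e^{-n\theta}\}$. It is determined by $\omega^n$ and
has at most $e^{n\theta}$ members. By the law of large numbers,
$-\frac1n\log p(q^n)\to H(q|\omega)$ in probability.

1) If $H(q|\omega)<\theta<\rho$, then $\PP(q^n\in\mathcal{L})\to1$. The
probability that a member of $\mathcal{L}$ other than $q^n$ falls in bin $B$
is at most $e^{n\theta}/\ell_n\to0$. So the decoder may output any member of
$\mathcal{L}$ in that bin.

2) If $\rho<\theta<H(q|\omega)$, then $\PP(q^n\in\mathcal{L})\to0$. Fix
$\omega^n$ and let $\lambda=\sum_{u\in\mathcal{L}}p(u)$. Over the random
assignment, the mass that the sequences outside $\mathcal{L}$ place in a given
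bin has mean $(1-\lambda)/\ell_n$. Its variance is at most
$\sum_{u\notin\mathcal{L}}p(u)^2/\ell_n\le e^{-n\theta}/\ell_n$. Summing the
standard deviations over the $\ell_n$ bins shows that the expected total
variation distance between $\PP_{B|\omega^n}$ and $\unif$ is at most
\[
\lambda+\tfrac12\sqrt{\ell_n\,e^{-n\theta}} .
\]
The average of this quantity over $\omega^n$ tends to zero.
\hfill$\blacksquare$

\end{document}
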